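# Gorenstein initial ideals of minors: the symmetric class

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that whenever the minors of a fixed size of a generic symmetric matrix define a Gorenstein ring, their ideal has a squarefree Gorenstein initial ideal. This settles a question of Conca, Hoşten and Thomas for the last of the three classical determinantal families. The proof rests on one identity among contiguous minors in characteristic $p$. The resulting simplicial complexes are homology spheres whose facets are equinumerous with symmetric plane partitions in a box. It follows that the $h$-vectors of these rings are $h$-vectors of simplicial polytopes.

## 1. Introduction

A squarefree monomial ideal is the Stanley–Reisner ideal of a simplicial complex. Its quotient ring is Gorenstein exactly when the complex is the join of a simplex and a homology sphere (see [4, §5.6]). A homogeneous ideal with a Gorenstein initial ideal is itself Gorenstein, but the converse fails.

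In [11] Conca, Hoşten and Thomas ask whether the classical Gorenstein ideals have squarefree Gorenstein initial ideals. There are three determinantal families, each describing the $n\times n$ matrices of rank at most $k$, where $1\le k<n$:

(1) the $(k+1)$-minors of a *generic* matrix,

(2) the Pfaffians of order $k+2$ of a generic *skew-symmetric* matrix (for even $k$), and

(3) the $(k+1)$-minors of a generic *symmetric* matrix.

The first two are always Gorenstein. By a theorem of Goto [15], the third is Gorenstein if and only if $n-k$ is odd. The standard initial ideals of Herzog and Trung [17] and Conca [9] are squarefree, but in general they are not Gorenstein.

Family (2) was settled by Jonsson and Welker [18], who obtained the complex of multitriangulations of a polygon. Family (1) is settled by the work of Soll and Welker [25], Rubey and Stump [24], and Ceballos, Labbé and Stump [6], using centrally symmetric multitriangulations.

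For family (3) the case $n-k=1$ is immediate, the case $k=1$ is in [11], and the case $n-k=3$ is due to Conca, De Negri and Welker [10]. To our knowledge all other cases were open, beginning with the $3$-minors of a $7\times7$ matrix. We settle all of them, over every field (Theorem 5.2).

Our plan shares two features, a mirror and contiguous minors, with Ciucu and Krattenthaler's treatment of symmetry classes of plane partitions [8]. They pass to the quotient by a rotation and cut it along its mirror. All the resulting pieces turn out to be governed by a single determinant, which is evaluated by a recursion among contiguous minors.

We work with variables in place of tiles. The entries of a symmetric matrix, with indices read modulo $n$, form a quotient of $\mathbf Z^2$ by translations and a mirror. We order them by their distance from the mirror. Every off-diagonal variable near the mirror is then the corner of a triangular piece of this quotient, and a single identity among contiguous minors governs all these pieces (Section 2).

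The identity yields a Frobenius splitting adapted to the order (Section 3). From it we deduce that the initial ideal is squarefree (Section 4) and Gorenstein (Section 5). In Section 6 we count facets, and find that the new spheres account for the weighted half of a hexagon in the Factorization Theorem [7] used in [8].

Several ingredients are borrowed. Ordering variables by cyclic distance is an idea of [18], where the order runs the opposite way. Making the intended cone points smallest in a reverse lexicographic order is familiar from the toric case [1], [5]. The use of Frobenius splitting to obtain squarefree initial ideals is due to Knutson [21]. The linkage step in Section 5 is close in spirit to the work of Klein and Rajchgot [20].

## 2. A determinant identity in characteristic $p$

Everything will be reduced to the following statement, which involves no symmetry.

**Theorem 2.1.** *Let $\Lambda$ be a commutative ring of prime characteristic $p$, and let $k\ge1$ and $m\ge0$. Let $(y_{ab})_{0\le a,b<k+m}$ be a matrix over $\Lambda$ whose $(k+1)$-minors vanish. Set*

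$$f_m=\prod_{m\le a+b<k+m}y_{ab},\qquad \Delta_s=\det(y_{ab})_{0\le a,b<s},\qquad D_t=\det(y_{ab})_{t\le a,b<t+k}.$$

*If $y_{ab}^p=0$ whenever $a+b<k+m$, then*

$$f_m^{\,p-1}=(\Delta_1\cdots\Delta_k\,D_1\cdots D_m)^{p-1}.\tag{2.1}$$

*In particular, $f_m^{\,p-1}y_{00}=0$.*

*Proof.* Write $g\sim g'$ if $g^{p-1}=g'^{\,p-1}$. This relation respects products, and $g\sim-g$. If $e_1^p=\dots=e_j^p=0$, then $(e_1\cdots e_j)^{p-1}$ annihilates the ideal $(e_1,\dots,e_j)$. For such elements we therefore have

$$g\equiv\pm g' \bmod (e_1,\dots,e_j)\quad\Longrightarrow\quad e_1\cdots e_j\,g\sim e_1\cdots e_j\,g'.\tag{2.2}$$

For $0\le s\le k$ put $\tau_s=\prod_{a+b<s}y_{m+a,b}$, the product being over $a,b\ge0$. Every term of $\det(y_{m+a,b})_{0\le a,b<s}$ other than the antidiagonal one has a factor with $a+b<s-1$. By (2.2),

$$\tau_s\sim\tau_{s-1}\det(y_{m+a,b})_{0\le a,b<s}\qquad(1\le s\le k).\tag{2.3}$$

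If $m=0$, then $f_0=\tau_k$, and (2.1) follows by iterating (2.3).

Let $m\ge1$. Put $\rho_{a,b}=y_{a,b}\,y_{a,b+1}\cdots y_{a,b+k-1}$. Collecting factors by rows gives

$$f_m=\tau_k\prod_{b=1}^{m}\rho_{m-b,\,b},\qquad f_{m-1}=\tau_{k-1}\prod_{b=1}^{m}\rho_{m-b,\,b-1}.\tag{2.4}$$

For $0\le b\le m$, let $E_b$ be the minor with rows $m,\dots,m+k-1$ and columns $b,\dots,b+k-1$. Then $E_m=D_m$, and (2.3) gives $\tau_k\sim\tau_{k-1}E_0$.

Fix $1\le b\le m$ and put $a=m-b$. The minor with rows $a,m,\dots,m+k-1$ and columns $b-1,\dots,b+k-1$ vanishes. Expanding it along row $a$ shows that

$$y_{a,b+k-1}E_{b-1}\equiv\pm\,y_{a,b-1}E_b \bmod (y_{a,b},\dots,y_{a,b+k-2}).$$

By (2.2), this implies $\rho_{a,b}E_{b-1}\sim\rho_{a,b-1}E_b$. Applying these relations to (2.4) for $b=1,\dots,m$ in turn, we obtain $f_m\sim f_{m-1}D_m$. Now (2.1) follows by induction on $m$. The last assertion holds because $\Delta_1=y_{00}$. $\square$

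We now fold this identity onto a symmetric matrix. Let $X=(x_{ij})$ be a generic symmetric $n\times n$ matrix over a field $K$, with indices read modulo $n$. Let $S=K[x_{ij}]$, let $I$ be the ideal of $(k+1)$-minors of $X$, and put $R=S/I$. From now on we assume

$$k\ge1,\qquad c:=n-k=2r-1,\qquad r\ge1.$$

The *length* of $x_{ij}$ is the distance from $i$ to $j$ on the $n$-cycle. Call a variable *long* if its length is at least $r$, and *short* otherwise. Every index occurs in exactly $k$ long variables. So there are $\ell:=nk/2$ long variables and $nr$ short ones. Let $f$ be the product of the long variables.

Number the variables $z_1<z_2<\cdots$ so that longer variables come first, breaking ties arbitrarily. Thus $z_1,\dots,z_\ell$ are the long variables, and $z_1,\dots,z_N$, with $N=\binom n2$, are the off-diagonal ones. The symbol $\operatorname{in}$ refers to the degree reverse lexicographic order in which $z_1$ is the smallest variable.

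Put $\mathfrak a_j=(z_1,\dots,z_j)R$, and let $\mathfrak m$ be the ideal of $R$ generated by all the variables. As usual, $\mathfrak a^{[p]}$ is the ideal generated by the $p$-th powers of the elements of $\mathfrak a$. Until the end of Section 4 we take $K=\mathbf F_p$.

**Proposition 2.2.** *(a) For $1\le j\le N$ we have $f^{p-1}z_j\in\mathfrak a_j^{[p]}$.*

*(b) Let $F=\Delta_1\cdots\Delta_kD_1\cdots D_{r-1}$, where the minors are formed from the matrix $y_{ab}=x_{n-a,\,1+b}$. Then $f^{p-1}\equiv F^{p-1} \bmod \mathfrak m^{[p]}$ in $R$.*

*Proof.* Fix an index $i$ and an integer $1\le d\le r$. Put $m=r-d$ and

$$y_{ab}=x_{i-a,\;i+d+b}\qquad(0\le a,b<k+m).$$

The $(k+1)$-minors of this matrix vanish in $R$. If $a+b<m$, then $y_{ab}$ is short, of length $d+a+b$. If $m\le a+b<k+m$, then $r\le d+a+b\le n-r$, so $y_{ab}$ is long.

We claim that these long entries are distinct variables. Since $k+m\le n$, two different positions $(a,b)$ and $(a',b')$ can carry the same variable only if they are mirror images, that is, if

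$$d+a+b'\equiv d+a'+b\equiv0\pmod n.$$

These two integers are positive and their sum is at most $2(n-r)<2n$, which is impossible. Hence $f_m$ divides $f$.

Part (a) is clear if $z_j$ is long. Otherwise write $z_j=x_{i,i+d}$ with $1\le d<r$. Apart from $y_{00}=z_j$, all entries with $a+b<k+m$ are longer than $z_j$, so they lie in $\mathfrak a_j$. Theorem 2.1 in the ring $R/\mathfrak a_j^{[p]}$ gives (a).

For (b), take $i=n$ and $d=1$. Then $f_{r-1}$ has degree $k(r-1)+\binom{k+1}2=\ell$, so $f_{r-1}=f$. Now apply Theorem 2.1 in $R/\mathfrak m^{[p]}$. $\square$

## 3. A splitting of the symmetric determinantal ring

Let $A$ be an $\mathbf F_p$-algebra. An additive map $\varphi:A\to A$ is *$p^{-1}$-linear* if $\varphi(a^pb)=a\varphi(b)$ for all $a,b$. It is a *splitting* if in addition $\varphi(1)=1$. An ideal $\mathfrak b$ is *compatible* with $\varphi$ if $\varphi(\mathfrak b)\subseteq\mathfrak b$.

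A ring with a splitting is reduced, and a splitting descends to the quotient by a compatible ideal. If $A$ is graded, we call a splitting *graded* if $\varphi(A_j)\subseteq A_{j/p}$, where $A_{j/p}=0$ when $p\nmid j$. See [3] for background.

By a theorem of Kutz [22], $R$ is a Cohen–Macaulay domain, of dimension $\binom{k+1}2+kc$. We need an explicit generator of its canonical module.

**Lemma 3.1.** *The ring $R$ is Gorenstein, with $a$-invariant $-\ell$. There is a $p^{-1}$-linear map $\psi:R\to R$ such that*

$$\psi(R_j)\subseteq R_{(j-(p-1)\ell)/p}\quad\text{for all }j,\qquad\text{and}\qquad\psi(F^{p-1})=1.$$

*Proof.* Let $V\subseteq\operatorname{Spec}R$ be the locus of rank exactly $k$. It is covered by the open sets on which some principal $k$-minor is nonzero. On the chart given by the first $k$ indices we can write, uniquely,

$$X=W^{T}GW,\qquad W=(\,\mathrm{Id}_k\mid U\,).$$

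Here $G=(g_{\alpha\beta})$ is an invertible symmetric $k\times k$ matrix and $U=(u_{\alpha\beta})$ is an arbitrary $k\times c$ matrix. Thus $V$ is smooth. Its complement has codimension $c+1\ge2$, so $R$ is normal and $R=\Gamma(V,\mathcal O)$.

Consider the top-degree form

$$\omega=(\det G)^{r-1}\,dG\wedge dU.$$

A change of chart replaces $W$ by $h^{-1}W$ and $G$ by $h^TGh$, where $h$ is a $k\times k$ submatrix of $W$. This multiplies $dU$ by $\pm(\det h)^{-n}$, as on the Grassmannian. It multiplies $dG\wedge dU$ by $\pm(\det h)^{k+1-n}$, and $\det G$ by $(\det h)^2$. Since $2(r-1)+k+1-n=0$, the form $\omega$ is regular and nowhere zero on $V$, so it generates the canonical module of $R$.

The grading of $R$ gives degree $1$ to the $g_{\alpha\beta}$ and degree $0$ to the $u_{\alpha\beta}$. Hence $\omega$ has degree $k(r-1)+\binom{k+1}2=\ell$. This proves the first assertion.

Let $\mathcal C$ be the Cartier operator on top-degree forms on $V$ (see [3, §1.3]), and define $\psi$ by $\mathcal C(g\,\omega)=\psi(g)\,\omega$. On our chart,

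$$\psi(g)=\operatorname{Tr}\!\big(g\,(\det G)^{-(p-1)(r-1)}\big).$$

Here $\operatorname{Tr}$ is the $p^{-1}$-linear map defined as follows. If $\pi$ is the product of all the coordinates $g_{\alpha\beta}$ ($\alpha\le\beta$) and $u_{\alpha\beta}$, then $\operatorname{Tr}$ sends $\pi^{p-1}\mu^p$ to $\mu$ for each monomial $\mu$, and sends all other monomials to $0$. The statement about degrees follows. In particular $\psi(F^{p-1})$ is a constant, since $F$ has degree $\ell$.

For $0\le a\le c$, let $P_a$ be the determinant of columns $a+1,\dots,a+k$ of $W$. Then $P_0=1$, $\Delta_k=D_0$, and

$$D_t=\pm\det G\cdot P_tP_{c-t}\qquad(0\le t\le r-1).$$

Consequently $\psi(F^{p-1})=\operatorname{Tr}(H^{p-1})$, where

$$H=\det G\cdot\Delta_1\cdots\Delta_{k-1}\cdot P_1\cdots P_c .$$

This constant is the coefficient of $\pi^{p-1}$ in $H^{p-1}$. As in [21], we compute it from leading terms. Give $g_{\alpha\beta}$ the weight $L(\alpha+\beta)-(\alpha-\beta)^2$, with $L$ large, and give $u_{\alpha\beta}$ the weight $(\alpha-\beta)^2$. By the rearrangement inequality, each minor of $G$ has its diagonal term as unique heaviest term, and each minor of $U$ its antidiagonal term.

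The heaviest term of $\det G$ is $\prod_\alpha g_{\alpha\alpha}$. Up to sign, $P_a$ is a minor of $U$ whose antidiagonal consists of all $u_{\alpha\beta}$ with $\alpha+\beta=a+1$.

The first $k$ rows of $X$ form the matrix $GW$. By the Cauchy–Binet formula, for $s<k$ we have

$$\Delta_s=\pm\sum_{J}\det G_{[1,s],\,J}\;\det W_{J,\,[n-s+1,n]} ,$$

where $J$ runs over the $s$-subsets of $[1,k]$. Since $L$ is large, the heaviest term comes from $J=[k-s+1,k]$. Up to sign, it is the product of all $g_{\alpha\beta}$ with $\beta-\alpha=k-s$ and all $u_{\alpha\beta}$ with $\alpha+\beta=n-s+1$.

Each coordinate has now occurred exactly once. So the unique heaviest term of $H$ is $\pm\pi$, and the required coefficient is $1$. $\square$

**Theorem 3.2.** *The map $\varphi(g)=\psi(f^{p-1}g)$ is a graded splitting of $R$, compatible with $\mathfrak a_1,\dots,\mathfrak a_N$. Moreover, the long variables form a regular sequence on $R$.*

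*Proof.* The map is graded because $\deg f=\ell$. We have $\psi(\mathfrak b^{[p]})\subseteq\mathfrak b$ for every ideal $\mathfrak b$. By Proposition 2.2(b), the constants $\psi(f^{p-1})$ and $\psi(F^{p-1})$ therefore agree modulo $\mathfrak m$, so $\varphi(1)=1$. By Proposition 2.2(a), $\varphi(z_jR)\subseteq\mathfrak a_j$ for $j\le N$, which gives compatibility.

Let $0\le j<\ell$ and suppose that $z_{j+1}g\in\mathfrak a_j$. Then $z_{j+1}^{p-1}g^p\in\mathfrak a_j$. Multiplying by $(z_1\cdots z_j)^{p-1}$ shows that $f^{p-1}g^p\in\mathfrak a_j^{[p]}$. Hence $g=\psi(f^{p-1}g^p)\in\mathfrak a_j$. $\square$

**Corollary 3.3.** *The ring $R/\mathfrak a_\ell$ is Gorenstein, of dimension $kr$ and with $a$-invariant $0$. It has a graded splitting compatible with $(z_{\ell+1},\dots,z_i)$ for all $\ell<i\le N$.* $\square$

## 4. Squarefree initial ideals

We reach the initial ideal one variable at a time. Let $A$ be a standard graded $\mathbf F_p$-algebra with a graded splitting $\varphi$. Let $z\in A_1$ be such that $zA$ is compatible with $\varphi$. Put

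$$\mathfrak n=0:z,\qquad B=A/zA,\qquad A'=\bigoplus_{i\ge0}z^iA/z^{i+1}A.\tag{4.1}$$

**Lemma 4.1.** *We have $A'\cong B[Z]/(\mathfrak nZ)$. The ring $A'$ has a graded splitting compatible with $(\mathfrak b/zA)A'$ for every $\varphi$-compatible ideal $\mathfrak b$ containing $z$.*

*Proof.* Since $A$ is reduced, $0:z^i=\mathfrak n$ for $i\ge1$. So $z^iA/z^{i+1}A\cong A/(zA+\mathfrak n)$ for $i\ge1$, which gives the presentation.

The ideal $\mathfrak n$ is compatible, because $za=0$ implies $z\varphi(a)=\varphi(z^pa)=0$. Extend the induced splitting of $B$ to $B[Z]$ by sending $bZ^i$ to $\varphi(b)Z^{i/p}$ if $p\mid i$, and to $0$ otherwise. This is a graded splitting, and it preserves both $(\mathfrak nZ)$ and $(\mathfrak b/zA)B[Z]$. $\square$

Let $\bar S$ be the polynomial ring in the short variables. Let $J_\ell\subseteq\bar S$ be obtained from $I$ by setting the long variables to zero. For $\ell<j\le N$, let $J_j$ be generated by the parts of lowest $z_j$-degree of the elements of $J_{j-1}$. Put $A_j=\bar S/J_j$.

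Thus $A_\ell=R/\mathfrak a_\ell$, and $A_j$ is the ring $A'$ of (4.1) for $A=A_{j-1}$ and $z=z_j$. All the $A_j$ have the same Hilbert series.

**Theorem 4.2.** *For $\ell\le j\le N$, the ring $A_j$ has a graded splitting compatible with $(z_{j+1},\dots,z_i)$ for all $j<i\le N$. The ideal $J_N$ is a squarefree monomial ideal, and*

$$\operatorname{in}(J_j)=J_N\quad(\ell\le j\le N),\qquad \operatorname{in}(I)=J_NS.$$

*Proof.* The first assertion follows by induction from Corollary 3.3 and Lemma 4.1.

The ideal $J_{j-1}$ is homogeneous in total degree and in each of $z_{\ell+1},\dots,z_{j-1}$. The leading monomial of an element that is homogeneous in this sense lies in its part of lowest $z_j$-degree. Hence $\operatorname{in}(J_{j-1})\subseteq\operatorname{in}(J_j)$, and equality holds because the Hilbert series agree.

All the $J_j$ are also homogeneous for the $\mathbf Z^n$-grading $\deg x_{ab}=e_a+e_b$. A monomial is determined by this degree together with its off-diagonal exponents. So $J_N$ is a monomial ideal. It is squarefree because $A_N$ is reduced.

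Finally, let $J$ be a homogeneous ideal and $z$ the smallest variable of a reverse lexicographic order. Then

$$\operatorname{in}(J+(z))=\operatorname{in}(J)+(z)\qquad\text{and}\qquad\operatorname{in}(J:z)=\operatorname{in}(J):z$$

(see [14, Proposition 15.12]). The long variables are the smallest ones and form a regular sequence on $R$. Applying these two rules to them in turn gives $\operatorname{in}(I)=\operatorname{in}(J_\ell)S$. $\square$

## 5. Gorenstein initial ideals

It remains to show that no step of the degeneration destroys the Gorenstein property. We keep the assumptions and notation of (4.1).

**Lemma 5.1.** *Suppose that $A$ is Gorenstein with $a$-invariant $0$, and that $A'$ is Cohen–Macaulay. Then $A'$ is Gorenstein with $a$-invariant $0$.*

*Proof.* We may assume that $z\ne0$. Write $F_*A$ for $A$ regarded as a module over itself through the Frobenius map. The canonical module of $A$ is $A$, with no shift in degree. Duality therefore gives an isomorphism of graded $F_*A$-modules

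$$\operatorname{Hom}_A(F_*A,A)\cong F_*A.$$

The splitting $\varphi$ is a nonzero element of degree $0$, so it is a generator. Thus every $p^{-1}$-linear map on $A$, or on a localization of $A$, has the form $a\mapsto\varphi(ga)$.

We claim that every prime $P$ minimal over $zA$ has height $0$. Otherwise $P$ has height $1$. The ideal $zA$ is compatible, hence radical, so $PA_P=zA_P$ and $A_P$ is a discrete valuation ring. Then $F_*A_P$ is free, and $z$ is part of a basis because $z\notin z^pA_P$. So some $p^{-1}$-linear map on $A_P$ sends $z$ to $1$. This contradicts $\varphi(zA_P)\subseteq zA_P$, and the claim follows.

Hence $zA$ is an intersection of minimal primes of the reduced ring $A$, and $\mathfrak n$ is the intersection of the remaining ones. In particular,

$$zA=0:\mathfrak n,\qquad zA\cap\mathfrak n=0.$$

Put $D=A/(zA+\mathfrak n)$. By Lemma 4.1, inverting $Z$ in $A'$ gives $D[Z,Z^{-1}]$, so $D$ is Cohen–Macaulay. As $z$ is a nonzerodivisor on $A/\mathfrak n$, it follows that $A/\mathfrak n$ is a maximal Cohen–Macaulay $A$-module. The same is then true of $\mathfrak n$. Dualizing $0\to\mathfrak n\to A\to A/\mathfrak n\to0$ gives $B\cong\operatorname{Hom}_A(\mathfrak n,A)$.

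So $B$ is Cohen–Macaulay, of the same dimension as $A$. Its canonical module is $\operatorname{Hom}_A(B,A)=\mathfrak n$, which embeds in $B$ as an ideal.

Choose a homogeneous nonzerodivisor $y\in B$ of positive degree. In the exact sequence

$$0\to\mathfrak n\to A'\to D[Z]\to0,$$

the element $Z-y$ acts as $-y$ on the left term and as a monic polynomial on the right term. It is therefore a nonzerodivisor on $A'$, and

$$A'/(Z-y)\cong B/y\mathfrak n.$$

The quotient of a reduced Cohen–Macaulay local ring by a proper ideal isomorphic to its canonical module is Gorenstein [4, Proposition 3.3.18]. We apply this to $y\mathfrak n$, after localizing at the homogeneous maximal ideal, and conclude that $A'$ is Gorenstein. Its $a$-invariant is the degree of its Hilbert series, which is the same as that of $A$. $\square$

**Theorem 5.2.** *Let $K$ be any field, and let $k\ge1$ and $n-k=2r-1\ge1$. Let $I$ be the ideal of $(k+1)$-minors of a generic symmetric $n\times n$ matrix over $K$. Take any degree reverse lexicographic order in which longer variables are smaller. Then $\operatorname{in}(I)$ is squarefree and $S/\operatorname{in}(I)$ is Gorenstein.*

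*More precisely, $\operatorname{in}(I)$ is the Stanley–Reisner ideal of the join of the simplex on the $nk/2$ long variables with a $K$-homology sphere $\Sigma$. The sphere has dimension $kr-1$, and its vertices are the $nr$ short variables.*

*Proof.* Initial ideals and the Gorenstein property are unaffected by field extension, so we may take $K$ to be a prime field.

Let $K=\mathbf F_p$. Conca and Varbaro [12] proved that a homogeneous ideal with a squarefree initial ideal has a quotient of the same depth as that of its initial ideal. By Corollary 3.3 and Theorem 4.2, the ring $A_N$ is therefore Cohen–Macaulay. Since $\operatorname{in}(J_j)=J_N$, so is every $A_j$.

Lemma 5.1 now shows, by induction on $j$, that every $A_j$ is Gorenstein with $a$-invariant $0$. Let $\Sigma$ be the complex with Stanley–Reisner ring $A_N$. It is not a cone, since its $a$-invariant is $0$. Hence it is a homology sphere [4, §5.6], of dimension $kr-1$. Every short variable is a vertex, because $J_N$ contains no linear form. The description of $\operatorname{in}(I)$ follows from Theorem 4.2.

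Let $K=\mathbf Q$. Buchberger's algorithm applied to the minors involves only finitely many rational numbers. So for large $p$ the initial ideal over $\mathbf F_p$ has the same generators as over $\mathbf Q$. A homology sphere over $\mathbf F_p$ is a homology sphere over $\mathbf Q$, which completes the proof. $\square$

Combining this with Goto's theorem [15], we obtain the answer to the question of [11] for family (3).

**Corollary 5.3.** *For $2\le t\le n$, the ideal of $t$-minors of a generic symmetric $n\times n$ matrix has a squarefree Gorenstein initial ideal if and only if it is Gorenstein, that is, if and only if $n-t$ is even.* $\square$

REMARK 5.4. For $n=4$ and $k=1$ the long variables are $x_{13}$ and $x_{24}$. Setting them to zero leaves a cycle of four conics $x_{ii}x_{i+1,i+1}=x_{i,i+1}^2$. Each conic degenerates to two lines, and $\Sigma$ is the octagon

$$x_{11},\,x_{12},\,x_{22},\,x_{23},\,x_{33},\,x_{34},\,x_{44},\,x_{14}.$$

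REMARK 5.5. Theorem 5.2 gives a homology sphere, which is what the Gorenstein property requires. We have not proved that $\Sigma$ is homeomorphic to a sphere, as the complexes of [10] and [18] are. Nor have we proved that the minors themselves form a Gröbner basis for our orders.

## 6. Symmetric plane partitions

Let $PP(c,c,k)$ be the number of plane partitions in a $c\times c\times k$ box. Let $SP(c,c,k)$ and, for even $k$, $TC(c,c,k)$ be the numbers of symmetric and transposed-complementary ones. These numbers are (see [26] and [8, §6])

$$PP=\prod_{1\le i,j\le c}\frac{k+i+j-1}{i+j-1},\qquad SP=\prod_{1\le i\le j\le c}\frac{k+i+j-1}{i+j-1},\qquad TC=\prod_{1\le i<j\le c}\frac{k+i+j-1}{i+j-1}.$$

**Corollary 6.1.** *The sphere $\Sigma$ has $SP(c,c,k)$ facets.*

*Proof.* The number of facets is the multiplicity of $R$. The Hilbert series of $R$ does not depend on $K$, by [13]. By the formula of Harris and Tu [16], the multiplicity is

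$$\prod_{a=0}^{c-1}\binom{n+a}{c-a}\Big/\binom{2a+1}{a}.$$

Substitute $n=k+c$. As a polynomial in $k$, this expression has the same linear factors as $SP(c,c,k)$, and both equal $1$ at $k=0$. $\square$

REMARK 6.2. For even $k$ we have $PP=TC\cdot SP$. This is the Factorization Theorem [7] for the hexagon with sides $c,c,k$. The factor $TC$ counts the tilings of one half of the hexagon. The factor $SP$ is $2^c$ times the tiling generating function of the other half, in which the positions on the axis have weight $1/2$.

The spheres of families (1) and (2) have $PP$ and $TC$ facets, respectively. By Corollary 6.1, the remaining factor is also the facet count of a Gorenstein initial complex.

REMARK 6.3. For $r=1,2,3$, the number $SP(2r-1,2r-1,k)$ equals the multi-Catalan number of [6] of type $A_1$, $G_2$, $H_3$, respectively. We do not know whether a suitable breaking of ties makes $\Sigma$ isomorphic to the multi-cluster complex of type $H_3$ when $r=3$.The $h$-vector of a homology sphere over $\mathbf F_2$ satisfies McMullen's conditions, by the theorem of Papadakis and Petrotou [23] in the form proved by Karu and Xiao [19]. Billera and Lee [2] showed that every such vector is the $h$-vector of a simplicial polytope. The $h$-vector of $R$ is that of $\Sigma$ and does not depend on $K$. Theorem 5.2 with $K=\mathbf F_2$ therefore gives our last result.

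**Corollary 6.4.** *If $n-k=2r-1$, then the $h$-vector of the ring of symmetric $n\times n$ matrices of rank at most $k$ is the $h$-vector of a simplicial polytope of dimension $kr$. In particular, it is unimodal.* $\square$
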